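\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{main}[theo]{Main Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\p}{\mathsf{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}

\begin{document}
\title{Monoid algebras of projection functors over arbitrary finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The projection functors attached to the simple modules of a finite dimensional algebra $A$ generate a monoid $\pi_A$. For the path algebra of a linearly oriented quiver, Grensing gave an explicit isomorphism between the monoid algebra of $\pi_A$ and an incidence algebra. We extend this isomorphism to every $A$, over every commutative ring. The product of the incidence algebra is replaced by a product twisted by a M\"obius function, and the twist cannot be removed. We determine all $A$ for which the monoid algebra is an incidence algebra or a factor of one, and we compute it for Nakayama algebras.
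\end{abstract}

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$, and let $R\neq0$ be a commutative ring. For a simple left $A$-module $S$, the projection functor $\p_S$ divides a module by the sum of its submodules isomorphic to $S$. Grensing \cite{Gr} introduced the monoid $\pi_A$ which the isomorphism classes of these functors generate under composition. Her Main Theorem 5.3 concerns the path algebra of $Q_n\colon 1\to\dots\to n$. It identifies $R\pi_A$ explicitly with the incidence algebra of the poset $\mathcal P_n$ of subsets of $\{1,\dots,n\}$, where subsets of equal size are compared entry by entry. We extend this isomorphism to all $A$, and we decide exactly when an incidence algebra results.

Let $\La$ be the basic algebra of $A^{\mathrm{op}}$, with radical $\rr$ and a complete set of primitive orthogonal idempotents $e_v$, $v\in V$. Let $\m_v$ be the maximal ideal not containing $e_v$. For $H\subseteq V$ put $e_H=\sum_{v\in H}e_v$ and $\eps_H=\La e_H\La$. The quiver $Q$ of $A$ has vertex set $V$ and one arrow $u\to v$ whenever $e_u(\rr/\rr^2)e_v\neq0$, that is, whenever $\mathrm{Ext}^1_A(S_u,S_v)\ne0$.

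In section 2 we identify $\pi_A$ with the monoid of all products of maximal ideals of $\La$. We write $\p_I$ for the basis element of $R\pi_A$ which belongs to the ideal $I$. The \emph{type} of an ideal $I$ is the pair of sets
\[
s(I)=\{v\mid e_vI\not\subseteq \rr I\},\qquad t(I)=\{v\mid Ie_v\not\subseteq I\rr\}.
\]
For $K\subseteq V$ order $\eps_K\pi_A\eps_K$ by inclusion, let $\mu_K(Z)$ be the value of its M\"obius function at $(Z,\eps_K)$, and put $\eta_K=\sum_Z\mu_K(Z)\p_Z$.

Let $\mathcal T_A$ be the free $R$-module on symbols $X_I$, $I\in\pi_A$. Put $X_I^{H,N}=X_I$ if $I$ has type $(H,N)$, and $X_I^{H,N}=0$ otherwise. For $I$ of type $(H,K)$ and $J$ of type $(K',N)$ define
\begin{equation}\label{product}
X_IX_J=\delta_{K,K'}\sum_{Z\in\eps_K\pi_A\eps_K}\mu_K(Z)\,X^{H,N}_{IZJ}.
\end{equation}

\begin{main}\label{main}
Let $A$ be any finite dimensional algebra.
\begin{itemize}
\item[(a)] There are unique elements $f_H\in\eta_H\ZZ\pi_A$, $H\subseteq V$, with sum $1$. They are pairwise orthogonal idempotents, primitive over every field, and
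\[
\Phi\colon\mathcal T_A\longrightarrow R\pi_A,\qquad X_I\longmapsto\eta_{s(I)}\,\p_I\,f_{t(I)}
\]
is an isomorphism of $R$-algebras.
\item[(b)] Suppose that $Q$ has no oriented cycles, and number $V$ so that $u\to v$ implies $u<v$. Then $\Phi(X_I)=f_{s(I)}\p_If_{t(I)}$, and
\[
f_H=\prod_{v\notin H}\p_{S_v}\cdot\prod_{v\in H}(1-\p_{S_v}),
\]
with the first product in increasing and the second in decreasing order. With the ideals $\fa_{G,K}=\eps_G+\eps_K\rr\eps_K$, formula \eqref{product} reads
\begin{equation}\label{closed}
X_IX_J=\delta_{K,K'}\sum_{G\subseteq K}(-1)^{|K\setminus G|}\,X^{H,N}_{I\fa_{G,K}J}.
\end{equation}
\end{itemize}
\end{main}

No presentation of $\pi_A$ is needed. Part (a) allows arbitrary relations, loops and oriented cycles. For example, it covers the $0$-Hecke monoids of the simply laced Weyl groups, which arise from preprojective algebras \cite{Mi}. For general cyclic $Q$ we do not evaluate $\mu_K$ in closed form.

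Call a vertex a \emph{junction} if at least two arrows end in it, and a \emph{fork} if at least two arrows start in it. In a tree, we say that the path from $u$ to $v$ \emph{vanishes} if $e_u\La e_v=0$. A \emph{star} is a union of paths which share their last vertex, or share their first vertex, and are otherwise disjoint. All posets are finite. In section 4 we deduce the exact range of Grensing's theorem.

\begin{theo}\label{range}
Let $A$ be any finite dimensional algebra.
\begin{itemize}
\item[(a)] $R\pi_A$ is a factor algebra of an incidence algebra over $R$ if and only if every component of $Q$ is a tree with the following two properties. The number of junctions plus the number of forks is at most one, and all paths of length two whose middle vertex is a junction or a fork vanish.
\item[(b)] $R\pi_A$ is an incidence algebra over $R$ if and only if every component of $Q$ is a star and no path vanishes.
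\end{itemize}
\end{theo}

The poset is explicit, and it is $\mathcal P_n$ for $Q=Q_n$. Section 5 contains a cyclic analogue for Nakayama algebras.

The incidence algebra for $Q_n$ goes back to Hivert and Thi\'ery \cite{HT}, and Margolis and Steinberg \cite{MS} found a short proof of the isomorphism. Stein \cite{St} extended their argument to reduced $E$-Fountain semigroups with the congruence condition and a generalized ample identity, and obtained category algebras. Example \ref{zigzag} shows that a description of this kind fails for $R\pi_A$ already for a path algebra of type $A_5$. For all finite $\mathcal J$-trivial monoids, Denton, Hivert, Schilling and Thi\'ery \cite{DHST} computed the Cartan matrix by counting elements of given type, using a basis adapted to the Peirce decomposition. Steinberg \cite{Sb2} proved that their algebras admit bound quiver presentations over $\ZZ$. The Main Theorem adds an explicit multiplication table.

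Several tools have earlier sources. Grensing and Mazorchuk \cite{GM} related projection functors to ideals. M\"obius inversion in semigroup algebras is due to Solomon and Steinberg, see \cite{Sb1}. The products $f_H$ in (b) are the idempotents which Kudryavtseva and Mazorchuk \cite{KM} found for Kiselman's semigroup.

\section{Ideals}

We identify left $A$-modules with right $\La$-modules. For an ideal $I$ consider the functor $\p_I(U)=U/\{u\in U\mid uI=0\}$. Then $\p_{\m_v}=\p_{S_v}$ and $\p_I\p_J\cong\p_{IJ}$. Moreover $\p_I(\La/J)=0$ if and only if $I\subseteq J$, so the isomorphism class of $\p_I$ determines $I$. Thus $\pi_A$ is the monoid of ideals generated by the $\m_v$. It is finite, because the partial products in a shortest expression decrease strictly. We abbreviate $\p_v=\p_{\m_v}$.

\begin{lem}\label{idem}
The idempotent ideals of $\La$ are the $\eps_H$, and they lie in $\pi_A$. We have $\eps_HI=I$ if and only if $s(I)\subseteq H$, and $I\eps_H=I$ if and only if $t(I)\subseteq H$.
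\end{lem}
\begin{proof}
For an ideal $I$ put $H=\{v\mid e_v\in I\}$. Since $\La$ is basic, $\eps_H\subseteq I\subseteq\eps_H+\rr$. So all high powers of $I$ equal $\eps_H$. Applying this to an idempotent ideal and to $\prod_{v\notin H}\m_v$ gives the first assertion. The second follows from $\eps_HI+\rr I=e_HI+\rr I$, Nakayama's lemma and symmetry.
\end{proof}

For each arrow $\alpha\colon u\to v$ choose a complement $W_\alpha$ of $e_u\rr^2e_v$ in $e_u\rr e_v$. Since $\rr$ is nilpotent,
\begin{equation}\label{paths}
e_u\rr e_v=\sum W_{\alpha_1}\cdots W_{\alpha_m},
\end{equation}
where the sum runs over the paths of positive length from $u$ to $v$. For $C\subseteq V$ put $\m_C=\bigcap_{v\in C}\m_v=\rr+\eps_{V\setminus C}$.

\begin{lem}\label{acyclic}
Let $Q$ be acyclic and numbered as in Main Theorem \ref{main}(b).
\begin{itemize}
\item[(a)] If $W$ is a product of ideals $\m_u$ with $u>v$, then $\m_vW\m_v=\m_vW$.
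\item[(b)] The product of the $\m_v$, $v\in C$, is $\eps_{V\setminus C}$ in increasing order and $\m_C$ in decreasing order.
\end{itemize}
\end{lem}
\begin{proof}
(a) For $u\neq v$ we have $\m_vWe_u\subseteq\m_vW\m_v$. Further $\m_vWe_v\subseteq\rr e_v=\sum_{u<v}e_u\rr e_v$. This lies in $\m_vW\m_v$, because $e_u\in\m_vW$ for $u<v$.

(b) Both products lie in $\m_C$ and contain all $e_u$ with $u\notin C$. The increasing product is idempotent by (a), so it is $\eps_{V\setminus C}$. Now let $x\in e_u\rr e_v$ with $u\in C$ and $u<v$. Writing $x=e_u\cdots e_u\,x\,e_v\cdots e_v$, with $x$ at the place of the factor $\m_u$, shows that $x$ lies in the decreasing product. So this product contains $\rr$ and equals $\m_C$.
\end{proof}

\section{The monoid algebra $R\pi_A$}

\subsection{Ordered monoids}

Let $M$ be a finite monoid with a partial order which is compatible with multiplication and has greatest element $1$. Let $E$ be its set of idempotents. Let $S$ be any monoid, possibly infinite, which contains $M$ as a submonoid.

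If $e\in E$ and $e\le z$, then $e=ee\le ez\le e$. So $ez=e$, and likewise $ze=e$. For $x\in S$ the submonoid $\{z\in M\mid zx=x\}$ has a least element $\lambda(x)$, namely the product of all its elements. It is idempotent, and $zx=x$ holds if and only if $z\ge\lambda(x)$. Define $\rho(x)$ in the same way on the right. These are the maps lfix and rfix of \cite{DHST}. We call $(\lambda(x),\rho(x))$ the type of $x$.

For $e\in E$ the poset $eMe$ has greatest element $e$. Define integers $\mu_e(z)$, $z\in eMe$, by $\mu_e(e)=1$ and $\sum_{z\ge y}\mu_e(z)=0$ for $y\in eMe\setminus\{e\}$. Put $\eta_e=\sum_z\mu_e(z)z$. The next lemma is a form of Rota's theorem on closure operators \cite{Ro}.

\begin{lem}\label{kill}
If $x\in eS$ and $\lambda(x)\neq e$, then $\eta_ex=0$. If $x\in Se$ and $\rho(x)\ne e$, then $x\eta_e=0$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat the second case. There $g=\rho(x)<e$ and $x=xg$, so we only need $g\eta_e=0$. This element is a linear combination of elements of $gMe\subseteq eMe$. For $y\in gMe$ and $z\in eMe$, the conditions $y\le gz$ and $y\le z$ are equivalent. Hence the coefficients in $g\eta_e$ of the elements $\ge y$ add up to $\sum_{z\ge y}\mu_e(z)$, which is $0$ because $y\le g<e$. If $g\eta_e$ were nonzero, a maximal element $y$ of its support would contradict this.
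\end{proof}

\begin{lem}\label{triang}
The relation $y\in MxM$ is a partial order on $S$. If $x$ has type $(e,g)$, then each of $\eta_ex$ and $\eta_ex\eta_g$ equals $x$ plus a linear combination of elements which are strictly smaller in this order.
\end{lem}
\begin{proof}
Suppose that $x=uzxz'u'$ with $u,z,z',u'\in M$. Iterating, we see that an idempotent power of $uz$ fixes $x$ on the left. So $z\ge\lambda(x)$, and likewise $z'\ge\rho(x)$. Thus $zxz'=x$, which proves antisymmetry. For $u=u'=1$, $z\in eMe$ and $z'\in gMg$ we get $z=e$ and $z'=g$, which proves the rest.
\end{proof}

By Lemma \ref{triang} the linear map $\theta\colon\ZZ M\to\ZZ M$, $x\mapsto\eta_{\lambda(x)}x$, is unitriangular. By Lemma \ref{kill} the right ideal $\eta_e\ZZ M=\eta_e\,e\ZZ M$ is spanned by the $\theta(x)$ with $\lambda(x)=e$. Therefore
\begin{equation}\label{decomp}
\ZZ M=\bigoplus_{e\in E}\eta_e\ZZ M .
\end{equation}
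Write $1=\sum_ef_e$ accordingly. Explicitly, $f_e=\eta_e\sum_{\lambda(x)=e}c_xx$, where $\sum_xc_xx$ is the finite sum $\sum_{j\ge0}(\mathrm{id}-\theta)^j(1)$. Multiply $1=\sum_e f_e$ on the right by $\eta_g$ or $f_g$ and compare components in \eqref{decomp}. This gives
\begin{equation}\label{orth}
f_e\eta_g=\delta_{e,g}\eta_g,\qquad f_ef_g=\delta_{e,g}f_g .
\end{equation}

\begin{theo}\label{general}
On the free $R$-module with basis $X_x$, $x\in S$, define
\[
X_xX_y=\delta_{g,g'}\sum_{z\in gMg}\mu_g(z)X^{e,h}_{xzy}
\]
for $x$ of type $(e,g)$ and $y$ of type $(g',h)$. Here $X_w^{e,h}$ is $X_w$ if $w$ has type $(e,h)$, and $0$ otherwise. Then $\Phi(X_x)=\eta_{\lambda(x)}\,x\,f_{\rho(x)}$ defines an isomorphism of algebras onto $RS$. The $\Phi(X_x)$ with $x$ of type $(e,h)$ form a basis of $f_eRSf_h$.
\end{theo}
\begin{proof}
Since $f_h\in\eta_h\ZZ M$, Lemma \ref{kill} gives
\begin{equation}\label{trunc}
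\eta_ewf_h=\Phi(X_w^{e,h})\qquad\text{for all }w\in eSh .
\end{equation}
By \eqref{orth} and \eqref{trunc},
\[
\Phi(X_x)\Phi(X_y)=\eta_exf_g\eta_{g'}yf_h=\delta_{g,g'}\,\eta_ex\eta_gyf_h=\Phi(X_xX_y).
\]
Next, $f_eRSf_h=\eta_e(eRSh)f_h$. By \eqref{trunc} this is spanned by the $\Phi(X_x)$ with $x$ of type $(e,h)$. Right multiplication by $\eta_h$ turns these elements into the $\eta_ex\eta_h$, which are linearly independent by Lemma \ref{triang}. So they form a basis of $f_eRSf_h$, and $\Phi$ is bijective. In particular the product above is associative and has a unit.
\end{proof}

With $M=\pi_A$ the theorem also applies to the monoid of all ideals of $\La$, and to the monoid generated by the projection functors of all modules, simple or not.

\subsection{Proof of the Main Theorem \ref{main}}

Let $M$ be a finite monoid of ideals of $\La$ which contains all $\eps_H$, ordered by inclusion. By Lemma \ref{idem} we have $E=\{\eps_H\mid H\subseteq V\}$, $\lambda(I)=\eps_{s(I)}$ and $\rho(I)=\eps_{t(I)}$. We index $\mu$, $\eta$ and $f$ by subsets of $V$.

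\begin{proof}[Proof of (a)]
Take $S=M=\pi_A$ in \eqref{decomp}, \eqref{orth} and Theorem \ref{general}. Only primitivity remains, so let $R$ be a field. A linear extension of the order of $M$ gives a filtration of $RM$ by left ideals with one-dimensional factors. On the factor belonging to $x$, an element $z$ acts by $1$ if $z\ge\lambda(x)$ and by $0$ otherwise. Hence $RM/\mathrm{rad}\,RM$ has dimension at most $|E|$. The $|E|$ orthogonal idempotents $f_H$ are nonzero by \eqref{orth}, so they are primitive.
\end{proof}

\begin{lem}\label{moebius}
If $M$ contains all $\fa_{G,K}$ with $G\subseteq K$, then
\[
\eta_K=\sum_{G\subseteq K}(-1)^{|K\setminus G|}\p_{\fa_{G,K}}.
\]
\end{lem}
\begin{proof}
The $\fa_{G,K}$ lie in $\eps_KM\eps_K$, and $e_v\in\fa_{G,K}$ holds exactly for $v\in G$. Let $Y\in\eps_KM\eps_K$ and $G_0=\{v\mid e_v\in Y\}$. Then $Y=\eps_KY\eps_K\subseteq\eps_K(\eps_{G_0}+\rr)\eps_K=\fa_{G_0,K}$. So $Y\subseteq\fa_{G,K}$ if and only if $G_0\subseteq G$. The signs of these sets $G$ add up to $0$ unless $G_0=K$, that is, unless $Y=\eps_K$. This is the recursion which defines $\mu_K$.
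\end{proof}

\begin{proof}[Proof of (b)]
By Lemma \ref{acyclic}(b), the ideal $\fa_{G,K}=\eps_K\m_{K\setminus G}\eps_K$ lies in $\pi_A$. So \eqref{closed} follows from Lemma \ref{moebius}.

Let $f'_H$ be the product in the statement. The family of all $f'_H$ arises from the single element $1$ as follows: for $v=|V|,\dots,1$ in turn, replace every element $f$ by the two elements $\p_vf$ and $f(1-\p_v)$. The sum of the family remains $1$. Its members remain idempotent, since $\p_vf\p_v=\p_vf$ by Lemma \ref{acyclic}(a). By Lemma \ref{acyclic}(b),
\[
f'_H=\p_{\eps_H}\sum_{C\subseteq H}(-1)^{|C|}\p_{\m_C},\qquad\text{and so}\qquad f'_H\p_{\eps_H}=\eta_H .
\]
Hence $f'_H=f'_H\p_{\eps_H}f'_H\in\eta_H\ZZ\pi_A$, and uniqueness gives $f'_H=f_H$. Finally $\eta_H\p_I=f_H\p_I$ if $s(I)=H$.
\end{proof}

\section{Incidence algebras}

\subsection{Reduction to monomial algebras}\label{reduction}

Suppose that $Q$ is acyclic and has at most one path between any two vertices. By \eqref{paths}, we have $e_u\La e_w=0$ unless there is a path from $u$ to $w$, and $(e_u\La e_v)(e_v\La e_w)=e_u\La e_w$ for every $v$ on that path. Every $\m_v$ is a sum of such spaces. So $\pi_A$ depends only on $Q$ and on which of these spaces are zero. We may therefore replace $\La$ by $kQ$ modulo the corresponding paths. Paths are composed from left to right and written as words in their vertices, so that $v$ stands for $e_v$.

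In a monomial algebra, let $I$ be an ideal spanned by paths. Its \emph{generators} are the nonzero paths in $I$ without a proper subpath in $I$, and we denote $I$ by listing them in angle brackets. A basis of $I/\rr I$ is given by the nonzero paths in $I$ without a proper terminal segment in $I$. These include the generators, and each of them begins with a generator. Hence $s(I)$ is the set of first vertices of the generators. Likewise $t(I)$ is the set of their last vertices. If $Q$ is a tree, every ideal is spanned by paths.

\begin{lem}\label{all}
Let $\La$ be monomial and $Q$ a tree. If $\rr^2=0$, or if $Q$ has no fork, then every ideal $I$ lies in $\pi_A$.
\end{lem}
\begin{proof}
Let $\rr^2=0$ and $C=\{v\mid e_v\notin I\}$. Multiply the $\m_v$, $v\in C$, in some order. An arrow $uv$ with $u,v\in C$ lies in the product exactly when $v$ precedes $u$. Since $Q$ is a tree, we can choose the order so that these are the arrows between vertices of $C$ which lie in $I$. The product is then $I$.

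Now let $Q$ have no fork, so that it has a unique sink. We use descending induction on $\dim I$, and assume $I\ne\La$. Among the paths outside $I$ choose $p$ with last vertex nearest to the sink and, subject to this, as long as possible. Then $I'=I+kp$ is an ideal, and $\m_vp\subseteq I$ for the first vertex $v$ of $p$. A generator of $I$ starting at $v$ would extend $p$ properly. Deleting its first arrow would give a path outside $I$ which ends nearer to the sink. So $v\notin s(I)$. Hence $\m_vI=I$ and $I=\m_vI'$.
\end{proof}

\begin{ex}\label{zigzag}
Let $\La$ be the path algebra of $1\to2\leftarrow3\to4\leftarrow5$, and let $H=\{1,3,5\}$ and $N=\{2,4\}$. The ideals of type $(H,N)$ are
\[
U=\langle12,32,54\rangle,\qquad U'=\langle12,34,54\rangle,\qquad\rr .
\]
For each of $K=\{2,5\}$, $\{1,4\}$, $\{2,3,5\}$, $\{1,3,4\}$ there is exactly one ideal $I$ of type $(H,K)$ and exactly one ideal $J$ of type $(K,N)$. By \eqref{closed} the four products $X_IX_J$ are
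\[
X_U,\qquad X_{U'},\qquad X_\rr-X_U,\qquad X_\rr-X_{U'} .
\]
In the third case, for instance, $I=\langle12,3,5\rangle$ and $J=\langle2,34,54\rangle$, and only $G=K$ and $G=\{2,5\}$ contribute.

Over a field, products of one-dimensional Peirce components thus give four different lines in a three-dimensional component. So no basis adapted to a complete set of primitive orthogonal idempotents is multiplicative, even up to scalars. In particular $R\pi_A$ is not the algebra of a category with one object for each simple module.
\end{ex}

\subsection{Proof of Theorem \ref{range}: necessity}

Let $R\pi_A$ be a factor of an incidence algebra. After reducing modulo a maximal ideal, we may assume that $R$ is a field. Any two complete sets of primitive orthogonal idempotents are conjugate, so the Main Theorem yields the following.
\begin{itemize}
\item[(1)] $\pi_A$ has at most one element of each type.
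\item[(2)] The set of types is contained in a partial order.
\item[(3)] If $I,J,I'\in\pi_A$ have types $(H,K)$, $(K,N)$, $(H,N)$, then $X_IX_J\neq0$. By \eqref{product}, this implies $e_aIJ\ne0$ for all $a\in H$.
\end{itemize}
The hypothesis passes to $\La^{\mathrm{op}}$. It also passes to factor algebras of $\La$, since their monoids are quotients of $\pi_A$.

\medskip\noindent\emph{Step 1: $Q$ is acyclic and has no parallel paths.}
If there is a loop at $v$, then $\m_v\neq\eps_{V\setminus\{v\}}$. By Lemma \ref{idem}, both $\m_v$ and $\La$ then have type $(V,V)$, contrary to (1). An arrow $u\to v$ gives the ideal $\eps_{\{u\}}\eps_{\{v\}}$ of type $(\{u\},\{v\})$. So $Q$ is acyclic by (2).

Now $\m_C\in\pi_A$ by Lemma \ref{acyclic}. For $v\in C$ we have $e_v\m_C=e_v\rr$ and $e_v\rr\m_C=e_v\rr^2+e_v\rr\eps_{V\setminus C}$. So the complement of $s(\m_C)$ is the set of sinks of the full subquiver on $C$. Dually, the complement of $t(\m_C)$ is its set of sources. The vertex sets of two different paths with the same ends would therefore give different ideals of the same type, contrary to (1). By subsection \ref{reduction} we may now assume that $\La$ is monomial.

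\medskip\noindent\emph{Step 2: junctions and forks.}
Suppose that a component has at least two junctions or forks, where a vertex which is both counts twice. Choose two at minimal distance. A shortest walk between them has no junction or fork inside, so it is a path $c_0\to\dots\to c_m$. Up to duality there are three cases. In each we keep only this path and the further arrows named, and factor out $\rr^2$. By Step 1 the remaining quiver is a tree, so Lemma \ref{all} applies. Let $\Gamma$ denote the list of arrows of the path, and $\Gamma^\circ$ the list $c_1,\dots,c_{m-1}$.

First let $m\geq1$, let $c_0$ be a fork and $c_m$ a junction, with further arrows $c_0d$ and $yc_m$. Then $\rr$ and $\langle c_0d,yc_m,\Gamma^\circ\rangle$ have the same type, contrary to (1).

Next let $m\ge0$, let $c_0$ be a junction and $c_m$ a fork, with further arrows $ac_0$, $bc_0$, $c_md$, $c_md'$. Put
\[
I=\langle b,ac_0,\Gamma,c_md\rangle,\qquad J=\langle d,bc_0,\Gamma,c_md'\rangle,\qquad I'=\rr .
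\]

Finally let $m\geq1$ and let both ends be junctions, with further arrows $ac_0$, $bc_0$, $yc_m$. Put
\[
I=\langle ac_0,b,y,\Gamma^\circ\rangle,\qquad J=\langle bc_0,yc_m,\Gamma\rangle,\qquad I'=\langle ac_0,bc_0,yc_m,\Gamma^\circ\rangle .
\]

In the last two cases the types are as in (3), but $e_aIJ=(ac_0)J\subseteq\rr^2=0$. So all three cases are impossible. An unoriented cycle in an acyclic quiver contains a junction and a fork. Hence every component of $Q$ is a tree.

\medskip\noindent\emph{Step 3: vanishing paths.}
Let $c$ be a junction with arrows $ac$ and $bc$, and suppose that a path $bcd$ does not vanish. Pass to the factor algebra on $a,b,c,d$ in which $acd=0$ and $bcd\neq0$. By Lemma \ref{all} we can apply (3) to
\[
I=\langle ac,b\rangle,\qquad J=\langle bc,cd\rangle,\qquad I'=\langle ac,bcd\rangle .
\]
But $e_aIJ=0$, a contradiction. Forks are dual. This proves necessity in (a).

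If $R\pi_A$ is itself an incidence algebra, the set of types is transitive. For a path from $u$ to $v$ there is then an ideal of type $(\{u\},\{v\})$, so $e_u\La e_v\ne0$. Thus no path vanishes. By (a), a junction must then be a sink and a fork must be a source, and every component is a star. \qed

\subsection{Proof of Theorem \ref{range}: sufficiency}

The monoid of a product of algebras is the product of their monoids, and a tensor product of incidence algebras is an incidence algebra. So we assume that $Q$ is connected and as in (a). By duality and subsection \ref{reduction}, we also assume that $Q$ has no fork and that $\La$ is monomial.

Write $u\le v$ if there is a path from $u$ to $v$, and denote this path by $[u,v]$. A \emph{shift} from $H$ to $K$ is a surjection $\varphi\colon H\to K$ such that
\[
v\le\varphi(v)\qquad\text{and}\qquad u<v\ \Longrightarrow\ \varphi(u)<\varphi(v)
\]
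for all $u,v\in H$. Shifts can be composed, and the only shift from $H$ to $H$ is the identity. Hence the existence of a shift from $H$ to $K$ defines a partial order $H\preceq K$ on the subsets of $V$. We denote this poset by $\mathcal P_Q$.

Call $\varphi$ \emph{admissible} if no path $[v,\varphi(v)]$ vanishes. The vertices above a given vertex form a chain. Therefore the ideals of type $(H,K)$ are exactly the ideals $I_\varphi=\langle[v,\varphi(v)]\mid v\in H\rangle$ for admissible shifts $\varphi\colon H\to K$, and $e_vI_\varphi=[v,\varphi(v)]\La$ for $v\in H$. They all lie in $\pi_A$ by Lemma \ref{all}.

\begin{lem}\label{unique}
An admissible shift $\varphi\colon H\to K$ is the only shift from $H$ to $K$.
\end{lem}
\begin{proof}
Let $c$ be the junction, or the sink if there is no junction. Removing $c$ leaves the chain $T=\{v\mid v>c\}$ and some chains below $c$, the arms. Put $H_c=\{v\in H\mid v\geq c\}$. The paths from an arm to $T$ vanish, so $K\cap T\subseteq\varphi(H_c)$ and $|K\cap T|\le|H_c|$.

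Let $\psi\colon H\to K$ be any shift. If $\psi(u)\in T$ for some $u<c$, then $\psi$ maps the chain $\{u\}\cup H_c$ injectively into $K\cap T$, which is impossible. So for each arm $B$, the chain $H\cap B$ is mapped increasingly onto $K\cap B$ or onto $(K\cap B)\cup\{c\}$. Likewise $H_c$ is mapped onto $K\cap T$ or onto $(K\cap T)\cup\{c\}$. Cardinalities decide between these alternatives, so $\psi$ is determined by $H$ and $K$.
\end{proof}

Let $X_{(H,K)}$, $H\preceq K$, be the standard basis of the incidence algebra of $\mathcal P_Q$. Send $X_{(H,K)}$ to $X_{I_\varphi}$ if there is an admissible shift $\varphi\colon H\to K$, and to $0$ otherwise. This linear map onto $\mathcal T_A$ is bijective if no path vanishes. By the Main Theorem it remains to show that it is multiplicative.

Products of non-composable pairs are zero on both sides. So let $\varphi\colon H\to K$ and $\psi\colon K\to N$ be shifts. If there is no admissible shift from $H$ to $N$, then no ideal has type $(H,N)$, and again both sides are zero. Otherwise $\psi\varphi$ is admissible by Lemma \ref{unique}, and hence so are $\varphi$ and $\psi$. We compute $X_{I_\varphi}X_{I_\psi}$ by \eqref{closed}.

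The term $G=K$ gives the ideal $I_\varphi I_\psi=I_{\psi\varphi}$. If $G\neq K$, choose $v\in H$ with $w=\varphi(v)\notin G$. Then
\[
e_vI_\varphi\fa_{G,K}I_\psi\subseteq[v,w]\,\rr I_\psi .
\]
This space does not contain $[v,\psi(w)]$, since $[w,\psi(w)]\notin\rr I_\psi$. So $I_\varphi\fa_{G,K}I_\psi$ differs from $I_{\psi\varphi}$, the only ideal of type $(H,N)$, and contributes $0$. Thus $X_{I_\varphi}X_{I_\psi}=X_{I_{\psi\varphi}}$. \qed

\section{The monoid algebra attached to a Nakayama algebra}

Let $n\ge2$, and let $\La$ be the path algebra of the oriented cycle on $V=\ZZ/n$ modulo an ideal spanned by paths, with $\ell_a=\dim e_a\La$ finite and positive. The case $\ell_n=1$ gives the factors of $kQ_n$. We regard subsets of $V$ as periodic subsets of $\ZZ$, and paths as intervals $[a,b]$ up to translation by multiples of $n$.

An \emph{admissible shift of rank $d$} is an increasing bijection $\varphi\colon H\to K$ between periodic sets with $d$ residue classes each, such that
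\[
\varphi(a+n)=\varphi(a)+n,\qquad a\le\varphi(a)<a+\ell_a\qquad(a\in H).
\]
Let $\mathcal N_d$ be the free $R$-module on these shifts. Let $\varphi\cdot\psi$ be the composite $\psi\varphi$ if it is defined and admissible, and $0$ otherwise. This product is associative, since subpaths of nonzero paths are nonzero.

\begin{theo}
We have $R\pi_A\cong R\times\mathcal N_0\times\mathcal N_1\times\dots\times\mathcal N_{n-1}$.
\end{theo}
\begin{proof}
Each $e_a\La$ is uniserial, so every ideal is spanned by paths. Generators are not nested. Hence the ideals are the $I_\varphi=\langle[a,\varphi(a)]\mid a\in H\rangle$ for the admissible shifts $\varphi$. We apply Theorem \ref{general} and Lemma \ref{moebius} to the finite monoid $S=M$ of all ideals.

For $G\subseteq K$ let $\sigma_G\colon K\to K$ fix the elements of $G$ and send every other element to its successor in $K$. Then $e_b\fa_{G,K}=[b,\sigma_G(b)]\La$ for $b\in K$. So for $\varphi\colon H\to K$ and $\psi\colon K\to N$, the ideal $I_\varphi\fa_{G,K}I_\psi$ is generated by the paths $[a,\psi\sigma_G\varphi(a)]$, $a\in H$. It has type $(H,N)$ exactly when these paths are nonzero and not nested, that is, when $\psi\sigma_G\varphi$ is an admissible shift. This requires $\sigma_G$ to be injective, so $G=K$ or $G=\emptyset$.

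For $d\ge1$ let $z_d\in\mathcal N_d$ be the sum of the admissible successor maps of rank $d$. It is nilpotent, and it is central because increasing bijections preserve successors. Put $u_d=1+(-1)^dz_d$ and $u_0=1$. We have shown that, under the identification $X_{I_\varphi}=\varphi$, the twisted product in rank $d$ is $\varphi\cdot\psi\cdot u_d$. Since $u_d$ is a central unit, $X_{I_\varphi}\mapsto\varphi\cdot u_d$ yields an isomorphism $RM\cong\prod_{d=0}^n\mathcal N_d$.

We claim that $\pi_A$ consists of $\La$ and the ideals of rank less than $n$. A product beginning with $\m_v=\eps_{V\setminus\{v\}}$ has rank less than $n$ by Lemma \ref{idem}. Conversely, let $\varphi\colon H\to K$ have rank less than $n$. If $\varphi$ is the identity, then $I_\varphi=\eps_H$. Otherwise $\varphi$ moves some $a\in H$, and if $a+1\in H$ it also moves $a+1$. So we can choose $a$ with $a+1\notin H$. Replace the class of $a$ in $H$ by that of $a+1$, and keep the values of $\varphi$. This gives an admissible shift $\varphi'$ with $I_\varphi=\eps_HI_{\varphi'}$. The claim follows by induction on the total length of the generators.

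The span of the ideals of rank less than $n$ is stable under the unitriangular map $\theta$. It therefore equals $\bigoplus_{H\neq V}\eta_HRM=\bigoplus_{H\ne V}f_HRM$, which corresponds to $\prod_{d<n}\mathcal N_d$. This is an ideal of $R\pi_A$ which has its own unit, and the quotient is $R$. The theorem follows.
\end{proof}

\begin{ex}
Let $\La=kQ_n/\rr^2$. An admissible shift moves each vertex by at most one step. Write $x_1<x_2<\dots$ for the complement of $K$ in $\{1,\dots,n\}$, and $y_1<y_2<\dots$ for that of $H$. For $|H|=|K|$, an admissible shift from $H$ to $K$ exists exactly when $x_1\le y_1<x_2\le y_2<\cdots$. This is the interlacing description of Iyama's higher Auslander algebras of type $A$, see \cite{OT}. So these algebras occur as direct factors of monoid algebras of projection functors.
\end{ex}

\end{document}
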